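\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\nn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[Navier boundary conditions and rough domains]{A short proof of maximal regularity for the Stokes problem with Navier boundary conditions in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $W^{s,p}$-estimate of Breit and Schwarzacher for the steady Stokes system with Navier boundary conditions in domains described by Sobolev multipliers. It uses only the graph map, a reflection and the Fredholm alternative. An additional argument covers three-dimensional friction coefficients that are neither small nor of lower order. We obtain all cases of the original statement except the planar borderline $s=2/p$, $p<2$, where we show that the statement is false.
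\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with outer normal $\nn$, and let $\alpha\ge0$ be a friction coefficient. We study the system
\begin{equation}\label{eq:stokes}
\begin{aligned}
\Delta u-\nabla\pi&=-\Div F,&\Div u&=h&&\text{in }\Omega,\\
u\cdot\nn&=\mathfrak g,&(\nabla u\,\nn+F\nn)_\tau+\alpha u_\tau&=\mathfrak G&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\tau$ marks the tangential part. The goal is the estimate
\begin{equation}\label{eq:main}
\|u\|_{W^{s,p}}+\|\pi\|_{W^{s-1,p}}\lesssim\|F\|_{W^{s-1,p}}+\|h\|_{W^{s-1,p}}+\|\mathfrak g\|_{W^{s-1/p,p}(\partial\Omega)}+\|\mathfrak G\|_{W^{s-1-1/p,p}(\partial\Omega)}.
\end{equation}

For no-slip conditions the classical theory can be found in \cite{Ga}, and Lipschitz domains with small constant are treated in \cite{GSS}. The Sobolev multipliers of \cite{MaSh} were brought to that problem in \cite{Br}, see also \cite{BG}. For Navier conditions, $C^{1,1}$-domains are considered in \cite{AACG}. Antil, Nochetto and Sodr\'e \cite{ANS} obtained $W^{1,p}$-estimates for the symmetric gradient in $W^{2-1/q,q}$-domains, $q>n$, by a Piola transform, reflection and index theory. The most general statement is due to Breit and Schwarzacher \cite[Theorem 3.1]{BS}. It gives \eqref{eq:main} when the gradients of the charts are small multipliers of $W^{s-1/p,p}$. Their proof extends the charts to the half space as multipliers, develops a regularity theory for the Neumann problem in rough domains, and approximates $\Omega$ by smooth domains.

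Our proof (Theorem \ref{thm:main}) needs none of these three steps. It rests on the following observations.
\begin{enumerate}
\item Since $s-1/p>s-1$, the plain shear $(y',y_n)\mapsto(y',y_n+\varphi(y'))$ is regular enough to flatten the boundary.
\item The normal has to be straightened only on the boundary. One correction of the test functions does this, and the error is the normal stress times the slope of the chart.
\item Patching the flat solution operators shows that the energy solution $U=(u,\pi)$ satisfies $U=U_1+KU$, with $U_1$ regular and $K$ compact. The Fredholm alternative then makes $U$ regular.
\end{enumerate}
The use of reflection and compactness is close to \cite{ANS}, and the perturbation by multipliers follows \cite{MaSh,Br,BS}.

In \cite{BS} the friction term is bounded by a multiple of the norm of the chart. This cannot be correct, because the term survives on a flat boundary. If $sp>n$, the term is of lower order and causes no trouble. If $n=3$ and $sp\le3$, it can be large and scale invariant, as for $\alpha=C/|x|$ and $sp<3$. We treat this case with Maz'ya's method of weighted positivity, which was applied to the Lam\'e system in \cite{LM} and to the fractional Laplacian in \cite{Ei}.

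\subsection{Sharpness of the range of exponents}
The range in \cite[Theorem 3.1]{BS} is $s\ge1$, $s\ge1+n(\frac1p-\frac12)$. One boundary segment has to be removed from it.

\begin{proposition}\label{prop:false}
Let $n=2$, $1<p<2$, $s=2/p$ and $\delta>0$. There is a bounded domain of class $\mathscr M^{s+1-1/p,p}(\delta)$ in which \eqref{eq:main} fails, even if $\alpha$, $h$, $\mathfrak g$ and $\mathfrak G$ vanish.
\end{proposition}

\subsection{The structure of the paper}
Section \ref{sec:pre} contains three lemmas. The main theorem is proved in Section \ref{sec:div}, and Section \ref{sec:nondiv} deduces its non-divergence version. Appendix \ref{app:A} supplies the one fact needed for large critical friction in three dimensions. Appendix \ref{app:B} proves Proposition \ref{prop:false} and is not used elsewhere.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Throughout, $1<p<\infty$, $p'=p/(p-1)$ and
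\[d=n-1,\qquad\sigma=s-1/p.\]
We write $y=(y',y_n)$ and $\HH=\{y_n>0\}$, and $\BB_r$ is the ball of radius $r$ about the origin. We fix $\chi\in C_c^\infty(\BB_1)$ with $\chi\ge0$ and $\chi=1$ on $\BB_{1/2}$.

\subsection{Function spaces}
We put $B^t=B^t_{p,p}(\R^d)$ and $H^t=B^t_{2,2}(\R^d)$. On boundaries, $W^{t,p}$ always means the trace space $B^t_{p,p}$; this matters only for integer $t$. Littlewood--Paley pieces of $w$ are denoted by $w_k$, $k\ge0$. For duality, interpolation, embeddings, traces and equivalent norms we refer to \cite{Tr,Tr2}.

Let $\langle D\rangle=(1-\Delta')^{1/2}$, and let $E\psi=e^{-y_n\langle D\rangle}\psi$ be the Poisson extension, with transpose $E^*$. Then
\begin{equation}\label{eq:E}
E:B^{t-1/p}\to W^{t,p}(\HH),\qquad E^*:W^{t,p}(\HH)\to B^{t+1-1/p}\qquad(t\ge0).
\end{equation}
For $t=0$ this is the semigroup description of $B^{-1/p}$ and its dual. Differentiation and interpolation give the other $t$. The next lemma is classical.

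\begin{lemma}\label{lem:fred}
Let $X\hookrightarrow X_0$ be a dense embedding of Banach spaces, and let $K$ be a linear operator that is compact on both. If $U\in X_0$ and $U-KU\in X$, then $U\in X$.
\end{lemma}
\begin{proof}
Let $N\subset N_0$ be the kernels of $I-K$ in $X$ and $X_0$. Let $N^*\supset N_0^*$ be the kernels of its adjoint in $X^*\supset X_0^*$. By the Fredholm alternative, $\dim N=\dim N^*\ge\dim N_0^*=\dim N_0$. Hence $N=N_0$ and $N^*=N_0^*$. So $N^*$ annihilates $U-KU$, which therefore equals $V-KV$ for some $V\in X$. Finally $U-V\in N_0\subset X$.
\end{proof}

\subsection{Sobolev multipliers}
We write $MZ$ for the algebra of pointwise multipliers of a space $Z$, with the operator norm. If $t>d/p$, then $B^t\hookrightarrow MB^t$. Multiplication is a symmetric operation, so duality and complex interpolation show that
\begin{equation}\label{eq:mid}
\text{a multiplier }B^{t}\to B^{t'}\text{ is also a multiplier }H^{(t-t')/2}\to H^{(t'-t)/2}.
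\end{equation}
We also use the inclusion $MW^{t,p}(\R^d)\hookrightarrow MW^{k,p}(\R^d)$ for integers $0\le k<t$, see \cite[Section 4.3]{MaSh}.

\begin{lemma}\label{lem:mult}
Let $\sigma>\max\{\frac12,\frac1p\}$ and $a\in MB^\sigma$. Then $a$ is bounded, and it is a multiplier of $B^t$ for $\sigma-1\le t\le\sigma$ and of $H^{\pm1/2}$. As a function of $y'$, it is a multiplier of $W^{t,p}(\HH)$ for $0\le t<\sigma$. All these norms are $\lesssim\|a\|_{MB^\sigma}$.
\end{lemma}
\begin{proof}
Let $\|a\|_{MB^\sigma}=1$. By \eqref{eq:mid}, $a\in ML^2=L^\infty$. Real interpolation with $L^p$ gives $a\in MB^t$ for $0<t\le\sigma$. Thus $a\in MW^{t,p}(\R^d)$ for $0\le t<\sigma$. The claim on $\HH$ follows, because the norm of $W^{t,p}(\R^n)$ can be computed one variable at a time \cite[Theorem 2.5.13]{Tr}.

It remains to show that $a$ multiplies $B^{1-\sigma}_{p',p'}=(B^{\sigma-1})^*$ when $\sigma<1$. Indeed, we may first lower $\sigma$, and duality and interpolation then give all the remaining spaces. Let $Q$ be a cube of side $2^{-k}\le1$, and let $\Delta_z$ be the difference with step $|z|\le2^{-k}$. Applying $a$ to a bump function equal to $1$ on $3Q$ gives $\|\Delta_za\|_{L^p(Q)}\lesssim|Q|^{1/p}(2^k|z|)^\sigma$. By H\"older's inequality or the boundedness of $a$,
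\[\|\Delta_za\|_{L^{p'}(Q)}\lesssim|Q|^{1/p'}(2^k|z|)^\kappa,\qquad\kappa=\sigma\min\{1,p-1\}.\]
Our assumption says precisely that $\kappa>1-\sigma$. The Plancherel--P\'olya inequality $\sum_Q|Q|\sup_Q|w_k|^{p'}\lesssim\|w_k\|_{p'}^{p'}$, over a grid of such cubes, now yields for all $z$
\[\|\Delta_z(aw_k)\|_{p'}\lesssim\min\{1,(2^k|z|)^\kappa\}\|w_k\|_{p'}.\]
Sum over $k$ for $|z|\le2^{-j}$, multiply by $2^{j(1-\sigma)}$, and use Young's inequality for sequences.
\end{proof}

\subsection{Parametrisation of domains}
We cover $\partial\Omega$ by finitely many neighbourhoods in which, after a rigid motion, $\Omega=\{x_n>\varphi(x')\}$ with $\varphi:\R^d\to\R$ Lipschitz. The boundary is of class $\mathscr M^{s+1-1/p,p}(\delta)$ if all these charts satisfy $\|\nabla\varphi\|_{MB^\sigma}\le\delta$. It is of class $W^{s+1-1/p,p}$ if they belong to $B^{\sigma+1}$. Function spaces on $\partial\Omega$ are read in the charts.

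Let $\alpha\ge0$ be a multiplier $W^{\sigma,p}(\partial\Omega)\to W^{\sigma-1,p}(\partial\Omega)$. Using cut-off functions we find $A<\infty$ with the following property. Near each boundary point, $\alpha$ agrees in some chart with a non-negative multiplier $B^\sigma\to B^{\sigma-1}$ of norm at most $A$. We call $A$ a \emph{bound} for $\alpha$.

We flatten the boundary with the shear $\Phi(y)=(y',y_n+\varphi(y'))$. It has Jacobian one, and
\[(\nabla u)\circ\Phi=\nabla_a(u\circ\Phi),\qquad\text{where }a=\nabla\varphi,\quad\nabla_a=\nabla-(a,0)\partial_n.\]
Suppose that Lemma \ref{lem:mult} applies to $a$. Then composition with $\Phi^{\pm1}$ preserves $W^{t,p}$ for $0\le t\le s$. This is clear for $t\le1$ and follows inductively from the chain rule, since $s-1<\sigma$. The outer normal is parallel to $\nu_a=(a,-1)$.

\subsection{The problem in the half space}
For $s\ge1$ let $X=W^{s,p}(\HH\cap\BB_2)^n\times W^{s-1,p}(\HH\cap\BB_2)$. Let $Y$ be the space of \emph{data} $(\ell,h,k)$, where
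\begin{equation}\label{eq:ell}
\ell(\phi)=\int_\HH(F:\nabla\phi+f\cdot\phi)\,dy+\langle g,\phi|_{\partial\HH}\rangle .
\end{equation}
Here $F,f,h\in W^{s-1,p}(\HH)$, $g\in B^{\sigma-1}$ and $k\in B^\sigma$ are supported in $\overline{\BB_1}$, and the norm is the infimum over all representations. We write $X_0$ and $Y_0$ for the case $(s,p)=(1,2)$. For $W=(v,q)$ supported in $\BB_1$ put
\[\cA_aW=\Big(\phi\mapsto\int_\HH(\nabla_av-qI):\nabla_a\phi\,dy,\quad\operatorname{tr}\nabla_av,\quad v\cdot\nu_a|_{\partial\HH}\Big).\]
We call $(\ell,h,k)\in Y_0$ \emph{$a$-null} if $h=k=0$ and $\ell(\phi)=0$ for all $\phi\in W^{1,2}(\HH)$ with $\phi\cdot\nu_a=0$ on $\partial\HH$.

\begin{lemma}\label{lem:half}
For each constant $b\in\R^d$ there is a linear operator $R_b$, bounded from $Y$ to $X$ for all $s\ge1$ and all $p$, with the following properties.
\begin{enumerate}
\item[(i)] $R_b$ annihilates $b$-null data, and $R_b\cA_bW=W$ for $W\in X_0$ supported in $\BB_1$.
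\item[(ii)] On data consisting of $f$ alone, $R_b$ maps $W^{s-1,p}$ to $W^{s+1,p}\times W^{s,p}$.
\item[(iii)] If $n=3$ and the data consist of $g$ alone, then $R_0$ ignores $g_3$, and the tangential trace of the velocity is $G*g'$, where
\begin{equation}\label{eq:G}
G(x)=\frac1{4\pi|x|}\Big(I+\frac{x\otimes x}{|x|^2}\Big),\qquad x\in\R^2.
\end{equation}
\end{enumerate}
The bounds are locally uniform in $b$.
\end{lemma}
\begin{proof}
The radii of the balls play no role, so a linear shear and a rotation reduce the lemma to $b=0$. Let $\zeta\in C_c^\infty$ equal $1$ near $\overline{\BB_1}$, and put $Z=(\zeta Ek\,e_n,0)$. Setting $R_0\cD=R_0(\cD+\cA_0Z)-Z$ reduces it further to $k=0$.

Let $\phi^*(y)=(\phi',-\phi_n)(y',-y_n)$ be the mirror image of $\phi$. Define the distribution $\Xi(\phi)=\ell(\phi+\phi^*)$ on $\R^n$, and extend $h$ evenly. Let $R_0(\ell,h,0)=(v,q)$ be the solution of
\[-\Delta v+\nabla q=\Xi,\qquad\Div v=h\qquad\text{in }\R^n\]
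given by convolution with the fundamental solution. Null data are annihilated because $\phi+\phi^*$ is tangential on $\partial\HH$. If the data are $\cA_0W$, then the reflection of $W$ is a compactly supported solution, so the convolution reproduces it. This proves (i). In (iii) we have $\Xi=2(g',0)\delta_{\{y_3=0\}}$, and $G$ is twice the tangential block of the Stokeslet.

For the bounds we may assume $g=0$. Indeed, $z=E\langle D\rangle^{-1}g$ lies in $W^{s,p}(\HH)$, and $\langle g,\phi\rangle=\int_\HH\nabla z:\nabla(\zeta\phi)+z\cdot\zeta\phi$. For $s=1$ the bounds, including (ii), are the Calder\'on--Zygmund estimates. The convolution commutes with tangential derivatives. Normal derivatives in $\HH$ are recovered, in this order, from
\begin{gather*}
\partial_nv_n=h-\Div'v',\qquad\partial_nq=\Delta v_n+(f-\Div F)_n,\\
\partial_n^2v'=\nabla'q-\Delta'v'-(f-\Div F)'.
\end{gather*}
Induction gives all integer $s$. Real interpolation, applied to $(F,f,h)\mapsto(v,q)$ after multiplication of the data by $\zeta$, gives the rest.
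\end{proof}

\section{The problem in divergence form}\label{sec:div}

A \emph{solution} of \eqref{eq:stokes} is a pair $(u,\pi)\in W^{1,2}(\Omega)^n\times L^2(\Omega)$ with $\int_\Omega\pi=0$, $\Div u=h$, $u\cdot\nn=\mathfrak g$ and
\begin{equation}\label{eq:weak}
\int_\Omega(\nabla u-\pi I+F):\nabla\phi\,dx+\langle\alpha u-\mathfrak G,\phi\rangle_{\partial\Omega}=0\quad\text{for all }\phi\in W^{1,2}(\Omega)^n\text{ with }\phi\cdot\nn=0.
\end{equation}
Only the tangential part of $\mathfrak G$ enters.

\begin{theorem}\label{thm:main}
Let $n=2,3$, $p\in(1,\infty)$, $s\ge1$ and $s\ge1+n(\frac1p-\frac12)$, the last inequality being strict if $n=2$ and $p<2$. Let $\Omega$ be a bounded Lipschitz domain. Let $\alpha:\partial\Omega\to[0,\infty)$ be a multiplier $W^{s-1/p,p}(\partial\Omega)\to W^{s-1-1/p,p}(\partial\Omega)$ with bound $A$. Assume one of the following:
\begin{enumerate}
\item[(a)] $sp\le n$, and $\partial\Omega$ is of class $\mathscr M^{s+1-1/p,p}(\delta)$ with $\delta=\delta(n,s,p,A)>0$ small;
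\item[(b)] $sp>n$, and $\partial\Omega$ is of class $W^{s+1-1/p,p}$.
\end{enumerate}
Let $F,h\in W^{s-1,p}(\Omega)$, $\mathfrak g\in W^{s-1/p,p}(\partial\Omega)$ and $\mathfrak G\in W^{s-1-1/p,p}(\partial\Omega)$, with $\int_\Omega h=\int_{\partial\Omega}\mathfrak g$. Then \eqref{eq:stokes} has exactly one solution, and it satisfies \eqref{eq:main}. The constant depends on $n,s,p,A$, on the covering and the Lipschitz character of $\Omega$, and on the norms of the charts.
\end{theorem}

\begin{remark}
In \cite{BS} the two cases are separated at $p(s-1)=n$. A multiplier of $B^\sigma$ lies locally in $B^\sigma$, so both of their cases fall under {\rm(b)} when $sp>n$. As in \cite{BS}, $\delta$ is chosen after $\alpha$. Thus Theorem \ref{thm:main} contains every case of \cite[Theorem 3.1]{BS} that is not refuted by Proposition \ref{prop:false}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
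The conditions on $s$ give $X\hookrightarrow X_0$ and $Y\hookrightarrow Y_0$. They also give
\begin{equation}\label{eq:range}
(s,p)=(1,2)\qquad\text{or}\qquad\sigma>\max\{\tfrac12,\tfrac1p\}.
\end{equation}
In the second alternative Lemma \ref{lem:mult} applies, and case (a) occurs only for $n=3$.

\smallskip
\emph{Step 1: small slopes.} Centre a chart at a given boundary point. We arrange that
\[\nabla\varphi=a:=b+c\quad\text{for }|y'|<\tfrac12,\]
where $b$ is constant, $c$ is supported in $\BB_1$, and $\varepsilon:=\|c\|_{MB^\sigma}$ is small. In case (a) take $b=0$ and $c=\chi\nabla\varphi$, so that $\varepsilon\lesssim\delta$. In case (b) dilate the chart by a factor $1/r$, and take $b=\nabla\varphi(0)$ and $c=\chi\,(\nabla\varphi(r\,\cdot)-b)$. Since $\sigma>d/p$, scaling and the H\"older continuity of $\nabla\varphi$ give
\[\varepsilon\lesssim\|c\|_{B^\sigma}\lesssim r^\gamma\|\nabla\varphi\|_{B^\sigma}\qquad\text{for some }\gamma>0.\]
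The dilation only multiplies the unknowns, the data and $\alpha$ by constants, and we suppress it.

The surface element $\omega=|\nu_a|$ and its inverse are power series in $c$. Hence $\omega^{\pm1}$ and $\nn=\nu_a/\omega$ belong to $MB^\sigma$, and $\omega=|\nu_b|+O(\varepsilon)$ in that algebra.

\smallskip
\emph{Step 2: the energy solution.} By Step 1 and Lemma \ref{lem:mult}, $\mathfrak g\nn\in W^{1/2,2}(\partial\Omega)$. The divergence maps $W^{1,2}_0(\Omega)^n$ onto the $L^2$-functions of mean zero \cite[Chapter III]{Ga}. So we can subtract from $u$ a $W^{1,2}$-field with trace $\mathfrak g\nn$ and divergence $h$. By \eqref{eq:mid}, the form $\int_\Omega\nabla u:\nabla\phi+\langle\alpha u,\phi\rangle$ is bounded. It is coercive on solenoidal tangential fields, because these have mean zero and $\alpha\ge0$. The Lax--Milgram lemma gives a unique $u$, and the surjectivity of the divergence gives a unique $\pi$.

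This proves the theorem for $(s,p)=(1,2)$. From now on we are in the second alternative of \eqref{eq:range}, and we must show that $U=(u,\pi)$ is regular.

\smallskip
\emph{Step 3: localisation.} Take a finite smooth partition of unity on $\overline\Omega$ such that each member $\xi$ lives in a chart from Step 1 and $\xi\circ\Phi$ is supported in $\BB_{1/2}$. For interior members let $\Phi$ be a translation and $a=b=\alpha=0$. Testing \eqref{eq:weak} with $\xi\phi$ gives
\begin{align*}
\int_\Omega(\nabla(\xi u)-\xi\pi I):\nabla\phi+\langle\alpha\xi u,\phi\rangle
&=\langle\xi\mathfrak G,\phi\rangle-\int_\Omega F:\nabla(\xi\phi)\\
&\quad+\int_\Omega(u\otimes\nabla\xi):\nabla\phi+\big((\pi I-\nabla u)\nabla\xi\big)\cdot\phi.
\end{align*}
Also $\Div(\xi u)=\xi h+u\cdot\nabla\xi$ and $\xi u\cdot\nn=\xi\mathfrak g$. For $W=(v,q)=(\xi U)\circ\Phi$ this says that
\begin{equation}\label{eq:null}
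\cA_aW+\cB W-\cD-\cC U\quad\text{is $a$-null.}
\end{equation}
Here $\cB W=(\phi\mapsto\langle\omega\alpha v,\phi\rangle,0,0)$, where $\alpha\ge0$ now denotes a multiplier on $\R^d$ of norm $\lesssim A$ with compact support in $\BB_1$. The datum $\cD$ collects the terms with $F,h,\mathfrak g,\mathfrak G$. By Lemma \ref{lem:mult}, its $Y$-norm is bounded by the right-hand side of \eqref{eq:main}. The commutator $\cC U$ collects $u\otimes\nabla\xi$, $u\cdot\nabla\xi$ and the volume force $f=(\pi I-\nabla u)\nabla\xi$.

\smallskip
\emph{Step 4: straightening the normal.} Put
\[P\phi=\phi+E(c\cdot\phi'|_{\partial\HH})\,e_n.\]
Then $P\phi\cdot\nu_a=\phi\cdot\nu_b$ on $\partial\HH$. So $P^*(\ell,h,k):=(\ell\circ P,h,k)$ turns $a$-null data into $b$-null data. For $\ell$ as in \eqref{eq:ell} we compute
\[\ell(P\phi)=\ell(\phi)+\langle\mu c,\phi'\rangle,\qquad\mu=g_n+E^*f_n-\sum_{i<n}\partial_iE^*F_{ni}-\langle D\rangle E^*F_{nn}.\]
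By \eqref{eq:E}, the normal stress $\mu$ is bounded in $B^{\sigma-1}$. Lemma \ref{lem:mult} therefore shows that $P^*-I$ has norm $O(\varepsilon)$ on $Y$ and on $Y_0$. By the same lemma, $(\cA_a-\cA_b)\chi$ has norm $O(\varepsilon)$ from $X$ to $Y$ and from $X_0$ to $Y_0$.

Apply $R_bP^*$ to \eqref{eq:null}. Since $W=\chi W=R_b\cA_bW$, we obtain
\begin{equation}\label{eq:L}
LW=R_bP^*(\cD+\cC U),\qquad L=I+R_b(P^*\cA_a-\cA_b)\chi+R_bP^*\cB.
\end{equation}

In case (b) we move $\cB W$ to the right-hand side and include it in $\cC U$. Then $L=I+O(\varepsilon)$ is invertible on $X$ and on $X_0$ for small $r$.

In case (a) we have $L=I+ST+O((1+A)\delta)$. Here $T$ takes the tangential trace of the velocity, and $Sw$ is $R_0$ applied to the boundary force $\alpha w$. By Lemma \ref{lem:half}(iii), $TSw=G*(\alpha w)$. Proposition \ref{prop:friction} says that $I+TS$ is invertible on both trace spaces, with bounds depending only on $s,p,A$. Hence $I+ST$ has the inverse $I-S(I+TS)^{-1}T$. So $L$ is again invertible on $X$ and on $X_0$ if $\delta$ is small.

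In both cases the two inverses agree on $X$, because $X\subset X_0$.

\smallskip
\emph{Step 5: conclusion.} Let $X(\Omega)$ and $X_0(\Omega)$ be the analogues of $X$ and $X_0$ on $\Omega$. For each $\xi$ choose a smooth $\tilde\xi$ with $\tilde\xi\xi=\xi$, supported in the same chart and in $\Phi(\BB_1)$. Solving \eqref{eq:L} for $W$ and summing gives
\[U=U_1+KU,\qquad KU=\sum_\xi\tilde\xi\,\big(L^{-1}R_bP^*\cC U\big)\circ\Phi^{-1}.\]
The term $U_1$ is the same sum with $\cD$ in place of $\cC U$. Its norm in $X(\Omega)$ is bounded by the right-hand side of \eqref{eq:main}.

The operator $K$ is defined for all pairs $U$. It is compact on $X(\Omega)$ and on $X_0(\Omega)$ by Rellich's theorem, because each of its terms has regularity to spare:
\begin{itemize}
\item The terms $u\otimes\nabla\xi$ and $u\cdot\nabla\xi$ contain no derivative of $u$.
\item The force $f$ gains a derivative by Lemma \ref{lem:half}(ii). Its contribution $E^*f_n$ to $\mu$ does so by \eqref{eq:E}.
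\item For the friction in case (b), choose $\sigma'$ with $\max\{\frac12,\frac dp,\sigma-1\}<\sigma'<\sigma$. Then $B^{\sigma'}\hookrightarrow MB^{\sigma'}\hookrightarrow MB^{\sigma-1}$ by Lemma \ref{lem:mult}. Since $\alpha\in B^{\sigma-1}$, it multiplies $B^{\sigma'}$ into $B^{\sigma-1}$. By \eqref{eq:mid} it also multiplies $H^t$ into $H^{-t}$ for some $t<\frac12$.
\end{itemize}
Lemma \ref{lem:fred} now gives $U\in X(\Omega)$. Ehrling's inequality for the same Rellich embeddings gives
\[\|KU\|_{X(\Omega)}\le\tfrac12\|U\|_{X(\Omega)}+C\|U\|_{X_0(\Omega)},\]
with $C$ depending only on the quantities listed in the theorem. Together with Step 2 this proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Proposition \ref{prop:friction} is not needed in case {\rm(b)}. In case {\rm(a)} it is not needed if $A$ is small, for then a Neumann series inverts $L$. Nor is it needed if $\alpha$ is a limit of smooth functions in the multiplier norm, for then $\cB$ is compact and can be included in $\cC$.
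\end{remark}

\section{The problem in non-divergence form}\label{sec:nondiv}

The next result covers the range $p>\frac{2n}{n+1}$, $s\ge2$ of \cite[Theorem 4.1]{BS}.

\begin{theorem}
In the setting of Theorem \ref{thm:main} let $s\ge2$ and $f\in W^{s-2,p}(\Omega)$. Then the problem
\[\Delta u-\nabla\pi=-f,\quad\Div u=h\quad\text{in }\Omega,\qquad u\cdot\nn=\mathfrak g,\quad(\nabla u\,\nn)_\tau+\alpha u_\tau=\mathfrak G\quad\text{on }\partial\Omega\]
has exactly one solution. It satisfies \eqref{eq:main} with $\|f\|_{W^{s-2,p}}$ in place of $\|F\|_{W^{s-1,p}}$.
\end{theorem}
\begin{proof}
Extend $f$ with compact support, and let $F$ be the gradient of its Newtonian potential. Then $\Div F=f$ and $F\in W^{s-1,p}(\Omega)$. By the trace theorem and Lemma \ref{lem:mult}, $F\nn\in W^{\sigma-1,p}(\partial\Omega)$. Apply Theorem \ref{thm:main} with $\mathfrak G+F\nn$ in place of $\mathfrak G$.
\end{proof}

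\appendix
\section{Large critical friction on a plane}\label{app:A}

In this appendix $d=2$, $D$ is the disc of radius $2$, and $\Gamma(x)=1/|x|$.

\begin{proposition}\label{prop:friction}
Let $1/p<\sigma\le2/p$. Let $\alpha\ge0$ be a multiplier $B^\sigma\to B^{\sigma-1}$ of norm at most $A$, with compact support in the unit disc. Then $v\mapsto v+G*(\alpha v)$ is invertible on $B^\sigma(D)^2$ and on $H^{1/2}(D)^2$. The norms of the inverses are bounded in terms of $\sigma,p,A$.
\end{proposition}

The Fourier transform of \eqref{eq:G} is $|\xi|^{-1}(I-\frac12\xi\otimes\xi/|\xi|^2)$. So $G$ is the fundamental matrix of the operator $\Lambda$ with symbol $|\xi|I+\xi\otimes\xi/|\xi|$, that is,
\[\Lambda=-2\nabla J\Div-\nabla^\perp J\curl,\qquad J=(-\Delta)^{-1/2}=\tfrac1{2\pi}\Gamma*{}.\]
This system has no maximum principle. The following inequality, of the type studied in \cite{LM,Ei}, takes its place.

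\begin{lemma}\label{lem:pos}
If $g\in C_c^\infty(\R^2)^2$ and $u=G*g$, then $|u(x)|^2\le2\int g(y)\cdot G(y-x)u(y)\,dy$.
\end{lemma}
\begin{proof}
Let $x=0$, and put $\mathcal E(u,v)=\int\Lambda u\cdot Gv$ for two such potentials $u,v$. It suffices to show that $\mathcal E(u,u)\ge0$ whenever $u(0)=0$. Indeed, for general $u$ let $u^R=u(R\,\cdot)$. Then $\mathcal E(u^R,u^R)=\mathcal E(u,u)$. As $R\to\infty$, dominated convergence gives $\mathcal E(u^R,u)\to|u(0)|^2$ and $\mathcal E(u,u^R)\to0$. Hence $0\le\mathcal E(u-u^R,u-u^R)\to2\mathcal E(u,u)-|u(0)|^2$.

So let $u(0)=0$. In polar coordinates, $\tilde u:=4\pi Gu=r^{-1}(2u_re_r+u_\vartheta e_\vartheta)$, and
\[4\pi\mathcal E(u,u)=\int2(J\Div u)\Div\tilde u+(J\curl u)\curl\tilde u.\]
The components $u_r,u_\vartheta$ are Schwartz functions of $(\log r,\vartheta)$. Decompose them into Fourier modes $(u_r,u_\vartheta)=(a,ib)r^{i\tau}e^{im\vartheta}$ with $\tau\in\R$, $m\in\mathbb Z$. The corresponding coefficients are
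\begin{align*}
r\Div u&:\ (1+i\tau)a-mb,&r^2\Div\tilde u&:\ 2i\tau a-mb,\\
r\curl u&:\ i\big((1+i\tau)b-ma\big),&r^2\curl\tilde u&:\ i(i\tau b-2ma).
\end{align*}
The product of two binomial series gives $|1-\varrho e^{i\vartheta}|^{-1}=\sum_{l\ge|m|}c_{lm}\varrho^le^{im\vartheta}$ for $\varrho<1$, with $c_{lm}\ge0$. Integrating separately over $|y|<|x|$ and $|y|>|x|$, we see that $w\mapsto J(w/r)$ is the Fourier multiplier
\[\kappa_m(\tau)=\sum_{l\ge|m|}c_{lm}\Big(\frac1{l+1+i\tau}+\frac1{l-i\tau}\Big)=\sum_{l\ge|m|}\frac{(2l+1)c_{lm}}{l(l+1)+\tau^2-i\tau}.\]
For $\tau\ne0$ this is a positive multiple of $1+i\theta\tau$, where $\theta\ge0$ and $|m|\theta\le\frac12$. By Plancherel's theorem, $\mathcal E(u,u)$ is a positive multiple of $\sum_m\int\operatorname{Re}(\kappa_mq)\,d\tau$, where
\[q=(\tau^2-i\tau)(4|a|^2+|b|^2)+2m^2(|a|^2+|b|^2)-m(2+i\tau)a\bar b-m(2-2i\tau)\bar ab.\]
The singularity of $\kappa_0$ at $\tau=0$ contributes nothing, since $q$ vanishes there. Finally,
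\begin{align*}
\operatorname{Re}\big((1+i\theta\tau)q\big)&=(1+\theta)\tau^2(4|a|^2+|b|^2)+2m^2(|a|^2+|b|^2)\\
&\qquad-m\operatorname{Re}\big((4+3i\tau+\theta\tau^2)a\bar b\big)\\
&\ge\big(4\tau^2+4m^2-|m|\sqrt{16+9\tau^2}-\tfrac12\tau^2\big)|ab|\ge0,
\end{align*}
because $|m|\sqrt{16+9\tau^2}\le4m^2+\frac98\tau^2$ for integer $m$.
\end{proof}

Let $0\le\beta\in C_c^\infty(\R^2)$ and $g\in C_c^\infty(\R^2)^2$. The Lax--Milgram lemma in $\dot H^{1/2}\hookrightarrow L^4$ gives a unique solution $u=\cG g$ of $\Lambda u+\beta u=g$, and $\|u\|_4\lesssim\|g\|_{4/3}$. The operator $\cG$ is symmetric, and $u=G*(g-\beta u)$ is smooth.

\begin{lemma}\label{lem:green}
We have $|\cG g|\le C\,\Gamma*|g|$, with $C$ independent of $\beta$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pos} to $\cG\psi$, and drop the term with $\beta$, which has the good sign. This gives
\begin{equation}\label{eq:pt}
|\cG\psi(x)|^2\lesssim\|\Gamma(\cdot-x)\psi\|_{4/3}\|\psi\|_{4/3}.
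\end{equation}
Let $\mathcal O=\{\frac14<|y|<\frac34\}$ and $N(u)=\|u\|_{L^2(\mathcal O)}+\|\langle y\rangle^{-3}u\|_1$. Use \eqref{eq:pt} first for $|\psi|\le\langle y\rangle^{-3}$, and then for $\psi$ supported in $\mathcal O$. By duality, $N(\cG g)\lesssim\|g\|_1$ whenever $g$ is supported at distance at least $\frac18$ from $\mathcal O$.

Let $g$ vanish in $\BB_1$, and let $\tilde g$ be supported in $\BB_{1/8}$. Choose $\eta\in C_c^\infty(\BB_{1/2})$ equal to $1$ on $\BB_{1/3}$. The terms with $\beta$ cancel in
\[\langle\cG g,\tilde g\rangle=\langle\eta\cG g,\tilde g\rangle-\langle g,\eta\cG\tilde g\rangle=\langle[\Lambda,\eta]\cG g,\cG\tilde g\rangle.\]
The commutator is bounded on $L^2$, since the symbol of $\Lambda$ is Lipschitz. Its kernel is $O(|\eta(y)-\eta(z)||y-z|^{-3})$, which is $O(\langle y\rangle^{-3}\langle z\rangle^{-3})$ outside $\mathcal O\times\mathcal O$. Hence
\[|\langle\cG g,\tilde g\rangle|\lesssim N(\cG g)N(\cG\tilde g)\lesssim\|g\|_1\|\tilde g\|_1,\]
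and so $|\cG g(0)|\lesssim\|g\|_1$. The constants do not depend on $\beta$, so we may translate and rescale. Thus $|\cG g(x)|\lesssim r^{-1}\|g\|_1$ if $g$ vanishes within distance $r$ of $x$. Now decompose a general $g$ into dyadic annuli about $x$. The innermost piece is negligible by \eqref{eq:pt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:friction}]
The hypotheses also hold for $t\alpha$, $0\le t\le1$. By the method of continuity it suffices to bound smooth $v$ in terms of $f=v+G*(\alpha v)$. We may replace $\alpha$ by a mollification $\beta$. Indeed, this does not increase the multiplier norm, and $\beta v\to\alpha v$ in $B^{\sigma-1}$ and in $H^{-1/2}$. Convolution with $G$ or $\Gamma$ gains one derivative locally, so it is enough to bound $\beta v$ in these two spaces.

By \eqref{eq:mid}, $\int\beta|w|^2\lesssim\|w\|_{H^{1/2}}^2$. Since $\widehat G\ge0$, pairing $f$ with $\beta v$ gives $\int\beta|v|^2\le\int\beta|f|^2$. The Cauchy--Schwarz inequality then yields $\|\beta v\|_{H^{-1/2}}\lesssim\|f\|_{H^{1/2}(D)}$.

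For $B^\sigma$ put $z=G*(\beta v)$. Then $\Lambda z+\beta z=\beta f$, and Lemma \ref{lem:green} gives
\[|\beta v|\le g:=\beta\big(|f|+C\,\Gamma*(\beta|f|)\big),\qquad\text{where }|f|:=|f_1|+|f_2|.\]
The absolute value is bounded on $B^\sigma$ for $0<\sigma<1+1/p$ \cite{BM}. Hence $\|g\|_{B^{\sigma-1}}\lesssim\|f\|_{B^\sigma(D)}$. Since $\beta v=\beta f-\beta z$, it remains to prove
\begin{equation}\label{eq:dom}
\|\beta z\|_{B^{\sigma-1}}\lesssim\|g\|_{B^{\sigma-1}}.
\end{equation}
We compare $z$ with $w=\Gamma*g$, for which $\|\beta w\|_{B^{\sigma-1}}\lesssim\|g\|_{B^{\sigma-1}}$ holds by assumption.

Testing $\beta$ with bump functions in $H^{1/2}$ shows that its integral over any disc of radius $r$ is $\lesssim r$. So $|\kappa_j|*\beta\lesssim2^j$ for every Schwartz function $\kappa$, where $\kappa_j=4^j\kappa(2^j\cdot)$. By H\"older's inequality,
\begin{equation}\label{eq:tr}
\||\kappa_j|*(\beta e)\|_p\lesssim2^{j/p'}\|e\|_{L^p(\beta)},\qquad\|\kappa_j*e\|_{L^p(\beta)}\lesssim2^{j/p}\|e\|_p.
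\end{equation}
Take $0\le\rho\in C_c^\infty(\R^2\setminus\{0\})$ with $\sum_{l\ge0}\rho(2^lx)=1$ for $0<|x|\le2$. Define $z^j$ and $w^j$ like $z$ and $w$, but with the kernels multiplied by $\sum_{l=0}^j\rho(2^l\cdot)$. Then $|z^j|\le w^j$. Let $0\le\psi\in C_c^\infty$ equal $1$ on a large disc. Use the gradient of the $l$-th piece of the kernel for $l\le j$, and its size for $l>j$. For $|y|<1$ and $|x-y|\le2^{-j}$ this gives
\[|z(y)-z^j(x)|+|w(y)-w^j(x)|\lesssim e_j(y):=\sum_{l\ge0}\min\{1,2^{l-j}\}2^{-l}\,\psi_l*g(y).\]
We compute Besov norms with local means \cite[Section 2.5.3]{Tr2}, that is, as $\|(2^{j(\sigma-1)}\|k_j*\cdot\|_p)_j\|_{\ell^p}$ with smooth kernels $k_j$ supported in $\BB_{2^{-j}}$. We get, pointwise,
\[|k_j*(\beta z)|\le w^j|k_j*\beta|+C|k_j|*(\beta e_j)\le|k_j*(\beta w)|+C|k_j|*(\beta e_j).\]
Put $t=\sigma-1/p\in(0,1)$ and $c_l=2^{l(t-1)}\|\psi_l*g\|_{L^p(\beta)}$. The function $\psi_l*g_m$ has frequencies $\lesssim2^m$, and its $L^p$-norm is $\lesssim\min\{1,2^{l-m}\}\|g_m\|_p$. So the two bounds in \eqref{eq:tr} give
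\begin{align*}
2^{j(\sigma-1)}\||k_j|*(\beta e_j)\|_p&\lesssim\sum_l2^{(j-l)t}\min\{1,2^{l-j}\}\,c_l,\\
c_l&\lesssim\sum_m2^{(m-l)(1-t)}\min\{1,2^{l-m}\}\,2^{m(\sigma-1)}\|g_m\|_p.
\end{align*}
Both sums are convolutions with summable sequences, and \eqref{eq:dom} follows.
\end{proof}

\section{The planar borderline}\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:false}]
Here $\sigma=1/p$ and $p'>2$. Choose $\Theta\in C_c^\infty(\BB_1)$ with $\Theta(x)=\theta(x_1)$ for $|x_2|\le\frac14$. We require $\theta\not\equiv0$, $|\theta|\le\frac14$ and $\operatorname{supp}\theta\subset(-\frac12,\frac12)$.

Let $w\in B^{1/p}(\R)$, $0<r<\frac12$ and $t_0\in\R$. Split $w$ at frequency $1/r$. By Bernstein's and H\"older's inequalities, the low part is $O(|\log r|^{1/p'}\|w\|_{B^{1/p}})$ in $L^\infty$. The high part is $O(r^{1/p}\|w\|_{B^{1/p}})$ in $L^p$. Therefore
\begin{equation}\label{eq:log}
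\int_\R\frac{r\,|w(t)|^p}{(r+|t-t_0|)^2}\,dt\lesssim|\log r|^{p/p'}\|w\|_{B^{1/p}}^p.
\end{equation}
The weight in \eqref{eq:log} dominates $\int|\Delta_z\eta(t)|^p|z|^{-2}dz$, up to a constant, for $\eta=\theta'((\cdot-t_0)/r)$. The product rule for differences thus gives $\|\eta\|_{MB^{1/p}}\lesssim|\log r|^{1/p'}$.

Put $t_k=4^{-k}$, $N_k=2^k$, $r_k=\frac12t_ke^{-N_k}$ and
\[\varphi(t)=\sum_{k\ge k_0}N_k^{-1/2}r_k\,\theta\Big(\frac{t-t_k}{r_k}\Big).\]
Then $\|\varphi'\|_{MB^{1/p}}\lesssim\sum_{k\ge k_0}N_k^{1/p'-1/2}$, which is as small as we like for large $k_0$. Let $\Omega$ coincide with $\{x_2>\varphi(x_1)\}$ in $\BB_1$ and be smooth elsewhere. Cover the smooth part by small charts with bounded overlap. Then $\Omega$ is of the required class.

Fix $k$ and omit it from $N_k$ and $r_k$. Let $x^0=(t_k,0)$, $\Theta_r=\Theta((\cdot-x^0)/r)$ and $F=e_2\otimes\nabla^\perp\Theta_r$. By scaling, $\|F\|_{W^{s-1,p}}\lesssim1$. We have $\Div F=0$, and tangential fields $\phi$ satisfy $\phi_2=\varphi'\phi_1$ on the graph. Hence
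\[\ell(\phi):=-\int_\Omega F:\nabla\phi\,dx=\frac{N^{-1/2}}r\int_\R\theta'\Big(\frac{t-t_k}r\Big)^2\phi_1(t,\varphi(t))\,dt.\]
Let $u$ be the solution for this $F$. Since $s<1+1/p$, the trace theorem for Lipschitz domains \cite{JW} applies, and \eqref{eq:log} gives
\begin{equation}\label{eq:upper}
\|\nabla u\|_2^2=\ell(u)\lesssim N^{1/p'-1/2}\|u\|_{W^{s,p}}.
\end{equation}

For a lower bound take a smooth logarithmic cut-off $\lambda$. It equals $N$ for $|x-x^0|\le r$, vanishes for $|x-x^0|\ge t_k/2$, and satisfies $|\nabla^j\lambda|\lesssim|x-x^0|^{-j}$ for $j=1,2$. The function $\Psi=x_2\lambda-N^{1/2}r\Theta_r$ vanishes on $\partial\Omega$, so $\phi=\nabla^\perp\Psi$ is solenoidal and tangential. We have $\|\nabla\phi\|_2^2\lesssim N$. On the $k$-th bump $|\phi_1|=|\partial_2\Psi|=N$, so $|\ell(\phi)|\gtrsim N^{1/2}$. Since $\int_\Omega\nabla u:\nabla\phi=\ell(\phi)$, it follows that $\|\nabla u\|_2\gtrsim1$. By \eqref{eq:upper}, $\|u\|_{W^{s,p}}\gtrsim N_k^{1/2-1/p'}$, which is unbounded as $k\to\infty$.
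\end{proof}

\end{document}
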